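\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\operatorname{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global Dynamics of a Nonlocal Thermostat Model]{On the Global Dynamics of a Nonlocal Thermostat Model for Every Positive Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long time behavior of the Guidotti--Merino thermostat model is determined for every positive feedback gain $\beta$. Let $\beta_0<\beta_1<\dots$ be the gains at which the linearization has imaginary eigenvalues. The attractor of bounded sets is trivial if and only if $\beta\leq\beta_0$, which proves two conjectures of Guidotti and Merino. For $\beta\in(\beta_{N-1},\beta_N]$ there are exactly $N$ periodic orbits. They are hyperbolic, every solution converges to one of them or to zero, and the first one attracts an open and dense set. It is also determined which of these orbits are joined by heteroclinic solutions. The proof combines a discrete Ljapunov functional with explicit estimates of the higher harmonics of periodic solutions.
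\end{abstract}

\maketitle

\section{Introduction}
We study the heat equation with nonlocal boundary feedback
\begin{equation}\label{ts}
 \begin{cases}
 u_t-u_{xx}=0&\text{in }(0,\infty)\times(0,\pi),\\
 u_x(t,0)=g\bigl(u(t,\pi)\bigr),\quad u_x(t,\pi)=0&\text{for }t>0,\\
 u(0,\cdot)=u_0\in\Hs^1:=\Hs^1(0,\pi),
 \end{cases}
\end{equation}
where $g(s)=\tanh(\beta s)$ and $\beta>0$. Guidotti and Merino \cite{GM97} proposed it as a model of a thermostat whose sensor and actuator sit at opposite ends of a rod. They found a Hopf bifurcation from the only equilibrium $u=0$ at $\beta_0\approx5.6655$. Broche, de Oliveira and Pereira \cite{BOP03} constructed the B-attractor $\mathcal A_\beta$, i.e. the compact invariant set that attracts bounded sets, and showed that $\mathcal A_\beta=\{0\}$ for $\beta<\frac1\pi$.

The main theorem of \cite{GM19} extends this to $\beta<\frac4\pi$ and states that each individual orbit tends to $0$ for $\beta<\beta_0$. The latter part relies on features of a numerically computed Popov curve. That paper ends with the conjectures that $\mathcal A_\beta=\{0\}$ for all $\beta<\beta_0$ and that $\mathcal A_\beta\neq\{0\}$ for all $\beta>\beta_0$. In \cite{GM21} the same authors establish the stability of the small periodic solutions born at $\beta_0$.

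In Theorem \ref{main} we prove both conjectures, include the endpoint $\beta_0$, and describe the dynamics for all $\beta>0$. The description uses the reciprocal of the transfer function,
\begin{equation}\label{P}
 P(s):=\sqrt s\,\sinh(\pi\sqrt s)=\pi s\prod_{n\geq1}\Bigl(1+\frac s{n^2}\Bigr).
\end{equation}
The modulus of $P(i\omega)$ and its argument $\frac\pi2+\sum_n\arctan(\omega/n^2)$ increase strictly to infinity for $\omega>0$. Let $\omega_k$, $k\geq0$, be the frequency at which the argument is $(2k+1)\pi$, and set
$$
 \beta_k:=-P(i\omega_k),\qquad N=N(\beta):=\#\{k\geq0\,|\,\beta_k<\beta\}.
$$
We show that \eqref{ts} has exactly $N$ nonconstant periodic orbits $\Gamma_0,\dots,\Gamma_{N-1}$. The attractor consists of these, of $0$, and of solutions leading from $0$ to each $\Gamma_j$ and from $\Gamma_k$ to each $\Gamma_j$ with $j<k$. Since $\beta_1\approx1.1\cdot10^4$, the periodic orbit is unique in a very long parameter range.

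We regard \eqref{ts} as the Cauchy problem
$$
 \dot u+A_Nu=-g\bigl(u(\pi)\bigr)\delta_0,
$$
where $A_N$ is the Neumann realization of $-\partial_{xx}$. The right-hand side maps $\Hs^1$ analytically into $(\Hs^{3/4})'$. By \cite[Chapter 3]{He81}, solutions are global and are analytic in $(t,u_0,\beta)$ for $t>0$. We write $\|\cdot\|$ for the norm of $\Hs^1$ and call $y(t):=u(t,\pi)$ the \emph{trace} of $u$.

Split $u=\bar u+u^\perp$ into its mean and the rest. Since $|g|\leq1$, we have $\|u^\perp(t)\|_{\Hs^{5/4}}\leq c\,(1+e^{-t}\|u_0\|)$ for $t\geq1$, while
\begin{equation}\label{mean}
 \pi\,\bar u'=-g(y).
\end{equation}
This recovers the existence of $\mathcal A_\beta$ and bounds it independently of $\beta$. It is the union of the bounded \emph{complete} orbits, i.e. those defined on all of $\R$.

A periodic orbit is hyperbolic if the trivial Floquet multiplier is algebraically simple and is the only one of modulus one. We use two standard facts, see \cite[Chapters 5, 8, 9]{He81} and \cite{CHT97}.
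\begin{itemize}
\item[(H1)] A solution that stays sufficiently close to a hyperbolic periodic orbit for all $t\geq0$, or for all $t\leq0$, converges exponentially in that time direction to a periodic solution on the orbit. The orbit is asymptotically stable if no multiplier lies outside the unit circle.
\item[(H2)] Let $p$ be a periodic or stationary solution, and let $E$ be the spectral subspace of the multipliers outside the unit circle. Then there is a $C^1$ family of complete solutions $w_\xi$, for small $\xi\in E$, with $w_\xi(0)=p(0)+\xi+o(\xi)$ and $w_\xi-p\to0$ exponentially as $t\to-\infty$.
\end{itemize}

We close the introduction with the origin of our tools and some related work. The functional of Section 2 is a version of Sturm's zero number (see \cite{An88}), rounded as in the theory of delay equations and monotone cyclic feedback systems \cite{MP88,MS90,MS96}. Its use for Floquet solutions, planar projections and limit sets follows ideas of those papers and of \cite{FM89a}. The degree argument for connecting orbits is that of \cite{BF88,FM89b}. We prove the versions needed for the boundary condition in \eqref{ts}.

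These methods do not by themselves count periodic orbits. For equations with one discrete delay this has been done by phase plane comparisons, see \cite{KW01}. Our main step is instead Proposition \ref{nondeg}, a nondegeneracy estimate that is uniform in the gain and in the amplitude. It is in the spirit of the describing function method \cite{BF71}. Oscillations have also been studied for a spatially discretized rod with saturated control \cite{PFS20} and for thermostats with hysteresis \cite{GT10}.

Our proof does not use the Popov criterion. The decimals occurring in it are bounds for explicitly displayed elementary expressions.

\section{A Discrete Ljapunov Functional}
Consider the linear problem
\begin{equation}\label{lin}
 v_t=v_{xx},\qquad v_x(t,0)=b(t)\,v(t,\pi),\qquad v_x(t,\pi)=0
\end{equation}
on an open time interval, with a bounded analytic coefficient $b>0$. Differences of solutions of \eqref{ts}, and solutions of its variational equation such as $u_t$, solve problems of this form with $b\leq\beta$.

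We write $v^n\to v$ if solutions and coefficients converge locally uniformly with all derivatives. If the coefficients converge in this sense and the solutions are locally bounded in $\Hs^1$, then a subsequence converges, by parabolic smoothing applied to the time derivatives.

Solutions of \eqref{lin} are analytic in $t$. Put $\eta:=v(\cdot,\pi)$. Cauchy's estimates for $\partial_t^nv=\partial_x^{2n}v$ and Taylor's formula give
\begin{equation}\label{series}
 v(t,x)=\sum_{n\geq0}\eta^{(n)}(t)\frac{(x-\pi)^{2n}}{(2n)!}.
\end{equation}
Thus $v$ extends to an analytic solution of the heat equation for $x\in\R$ which is even about $\pi$. If $v(t_0,\cdot)=0$ for one $t_0$, or if $\eta$ vanishes on an interval, then $v\equiv0$.

\begin{deff}
Let $z(\varphi)$ be the number of sign changes of $\varphi$ in $(0,\pi)$. The \emph{level} of $\varphi$ is $\ell(\varphi):=\lfloor z(\varphi)/2\rfloor$.
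\end{deff}

\begin{lem}\label{level}
Let $v\not\equiv0$ solve \eqref{lin}.
\begin{itemize}
\item[(a)] $\ell(v(t))$ is finite and nonincreasing.
\item[(b)] If it is constant near $t_0$, then $(\eta(t_0),\eta'(t_0))\neq(0,0)$.
\item[(c)] If $v^n\to v$ and $t$ lies outside a discrete set, then $\ell(v^n(t))=\ell(v(t))$ for large $n$.
\end{itemize}
\end{lem}
\begin{proof}
Let $v(t_0,\cdot)$ have a zero of order $m$ at $x_0$. As $\tau\to0^\pm$, the functions $|\tau|^{-m/2}v(t_0+\tau,x_0+|\tau|^{1/2}\xi)$ converge, locally uniformly in $\xi\in\mathbb C$, to a nonzero multiple of $e^{\pm\partial_\xi^2}\xi^m$. These Hermite type polynomials have simple zeros, which are real for the minus sign and imaginary for the plus sign. By Rouch\'e's theorem, $v(t,\cdot)$ has exactly $m$ real zeros near $x_0$ shortly before $t_0$, and $m\bmod2$ of them shortly after $t_0$. All of them are simple.

Let $\eta$ vanish to order $j\geq0$ at $t_0$ and put $z_0=z(v(t_0))<\infty$. By \eqref{series} the zero at $\pi$ has order $2j$. By symmetry,
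$$
 z(v(t))\geq z_0+j\quad\text{shortly before }t_0.
$$
Shortly after $t_0$ we have $z(v(t))=z_0$, unless $v(t_0,\cdot)$ has a zero of odd order at $x=0$. In that case $z(v(t))\in\{z_0,z_0+1\}$. Differentiating the boundary condition shows that the first nonvanishing derivative of odd order at $0$ is
$$
 \partial_x^{2j+1}v(t_0,0)=b(t_0)\,\eta^{(j)}(t_0).
$$
So in the exceptional case $v(t_0,\cdot)$ has the same sign near both ends, and $z_0$ is even.

Hence the level equals $\ell(v(t_0))$ shortly after $t_0$. It is at least as large shortly before $t_0$, and strictly larger if $j\geq2$. This proves (a) and (b).

For $t$ outside a discrete set, all zeros of $v(t,\cdot)$ in $[0,\pi]$ are simple and $\eta(t)\neq0$. A small $C^1$ perturbation then preserves $z$, except that it may add one sign change if $v(t,0)=0$. In that case $z$ is even, and (c) follows.
\end{proof}

\begin{rems}\label{rems}
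{\bf (a)} Suppose that $c_nv(t_n+\cdot)\to\tilde v\not\equiv0$ on $\R$, where $t_n\to\pm\infty$. Then $\tilde v$ has the constant level $\lim_{t\to\pm\infty}\ell(v(t))$. In particular, a nontrivial difference of two periodic solutions of \eqref{ts} has constant level.\\
{\bf (b)} In a connected continuous family of nontrivial solutions of constant level, all members have the same level.\\
{\bf (c)} If all nonzero elements of a vector space of solutions have constant level, then $v\mapsto(\eta(t),\eta'(t))$ is injective on it for each $t$. Its dimension is thus at most two.
\end{rems}

Now let $b$ have period $T$. The period map is compact. We call $R>0$ a \emph{modulus} if this map has an eigenvalue of absolute value $R$. Let $F_R$ be the space of complete solutions spanned by the real and imaginary parts of the corresponding eigensolutions.

\begin{lem}\label{floq}
All nonzero elements of $F_R$ have the same constant level $\ell_R$, and $\dim F_R\leq2$. If $R\neq R'$ and $\ell_R=\ell_{R'}$, then $\dim F_R+\dim F_{R'}\leq2$.
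\end{lem}
\begin{proof}
Rotations of a torus are recurrent, so there are $n_i\to\infty$ such that $R^{\mp n_i}v(\cdot\pm n_iT)\to v$ for $v\in F_R$. Remarks \ref{rems} give the first claim. If $\ell_R=\ell_{R'}$, they also show that every nonzero element of $F_R\oplus F_{R'}$ has this level as $t\to\pm\infty$, and hence at all times.
\end{proof}

\begin{lem}\label{asym}
Let $v\not\equiv0$ solve \eqref{lin}. As $t\to-\infty$, or as $t\to+\infty$, suppose that $v(t)\to0$ and that $b-b_\infty\to0$ with all derivatives, where $b_\infty>0$ is analytic and $T$-periodic. Then $\ell(v(t))\to\ell_R$ for a modulus $R$ of $b_\infty$. In the first case $R\geq1$, and $R>1$ if $v$ decays exponentially. In the second case $R\leq1$.
\end{lem}
\begin{proof}
In the first case choose $\gamma\geq0$ such that $e^{-\gamma t}\|v(t)\|\to0$, with $\gamma>0$ if the decay is exponential. Let $t_n$ maximize this function on $(-\infty,-n]$. Then $v^n:=v(t_n+\cdot)/\|v(t_n)\|$ satisfies $\|v^n(t)\|\leq e^{\gamma t}$ for $t\leq0$.

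In the second case we may assume that $v$ is defined on $[0,\infty)$. We first exclude decay faster than every exponential, by a spectral gap argument (cf. \cite{Mi91}). For such a solution the Laplace transforms $\hat\eta$ and $\widehat{b\eta}$ are entire, and the variation of constants formula gives
$$
 \hat\eta(s)=\sum_{j\geq0}\frac{c_j}{s+j^2}-\frac{\widehat{b\eta}(s)}{P(s)},\qquad\sum_j|c_j|<\infty.
$$
On the line $\Re s=-(n+\frac12)^2$ we have $|P(s)|\geq|P(\Re s)|\geq n$ by \eqref{P}, and the sum has $L^2$ norm $O(n^{-1/2})$. Plancherel's theorem yields $\|e^{(n+1/2)^2t}\eta\|_{L^2(0,\infty)}\to0$. Thus $v\equiv0$, a contradiction.

Consequently $e^{\gamma t}\sup_{s\geq t}\|v(s)\|$ is unbounded for some $\gamma>0$. Choose $s_n\to\infty$ at which this function equals its maximum over $[0,s_n]$, and let $t_n$ maximize $\|v\|$ on $[s_n,\infty)$. With $v^n$ as before, $\|v^n(t)\|\leq\max(1,e^{-\gamma t})$ for $t\geq-t_n$.

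In either case a subsequence of $v^n$ converges to a nonzero complete solution $\tilde v$ for a translate of $b_\infty$. By the bounds, $\tilde v$ lies in a finite dimensional spectral subspace of the period map, whose moduli satisfy $R\geq e^{\gamma T}$ in the first case and $e^{-\gamma T}\leq R\leq1$ in the second. In its Jordan expansion, select the terms of smallest modulus $R$ and, among these, those of highest polynomial degree. By recurrence, multiples of suitable translates $\tilde v(\cdot-n_iT)$ converge to a nonzero element of $F_R$. Now apply Remark \ref{rems}(a) twice.
\end{proof}

For $b\equiv\beta$ the eigenvalues of \eqref{lin} are the zeros of $P+\beta$, counted with multiplicity. The eigenfunctions are $\varphi_\lambda(x):=\cosh(\sqrt\lambda(\pi-x))$.

\begin{lem}\label{zero}
{\rm(a)} The eigenvalues with $\Re\lambda\geq0$ are simple and form one nonreal pair $\lambda_j,\bar\lambda_j$ for each $j$ with $\beta_j\leq\beta$. Here $\lambda_j=i\omega_j$ at $\beta=\beta_j$ and $\frac{d}{d\beta}\Re\lambda_j>0$. The real solutions belonging to $\lambda_j$ have level $j$.\\
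{\rm(b)} Let $b_\infty\equiv\beta$ in Lemma \ref{asym}. In the first case $\ell(v(t))\leq N$ for all $t$, and $\ell(v(t))<N$ if the decay is exponential. In the second case $\ell(v(t))\geq N$ for all $t$.
\end{lem}
\begin{proof}
(a) There are no eigenvalues in $[0,\infty)$. On the convex set $\{\Re\lambda\geq0,\ \Im\lambda>0\}$ let $\Lambda=\log P$, with $\Im\Lambda=\sum_{n\geq0}\arg(\lambda+n^2)$. Since $\Lambda'=\sum_{n\geq0}(\lambda+n^2)^{-1}$ has positive real part, $\Lambda$ is injective.

An eigenvalue solves $\Lambda(\lambda)=\log\beta+(2j+1)\pi i$ for some $j\geq0$. By \eqref{P} this forces $\Im\lambda\geq\omega_j$ and $\beta\geq\beta_j$. Conversely, such an eigenvalue is obtained by solving $d\lambda/d\beta=1/(\beta\Lambda'(\lambda))$ with $\lambda(\beta_j)=i\omega_j$. Along this solution $\Re\lambda$ increases and $\pi|\lambda|\leq\beta$, so it exists for all $\beta\geq\beta_j$.

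The argument of $\varphi_\lambda(x)=\prod_{n\geq1}\bigl(1+\lambda(1-x/\pi)^2/(n-\frac12)^2\bigr)$ decreases strictly on $[0,\pi]$, from $\sum_{n\geq1}\arg(\lambda+(n-\frac12)^2)$ to $0$. For $\lambda=\lambda_j$ this sum lies strictly between $(2j+1)\pi-\arg\lambda$ and $(2j+1)\pi$. Hence $\Re(c\varphi_\lambda)$ has $2j$ or $2j+1$ sign changes for $c\neq0$.

(b) The first case follows from (a) and monotonicity. For the second, note that each level $j<N$ belongs to a two dimensional space $F_{R'}$ with $R'>1$. By Lemma \ref{floq} it cannot belong to a modulus $R\leq1$.
\end{proof}

\section{The Phase Curve at the Sensor Location $\{x=\pi\}$}

\begin{lem}\label{osc}
Let $w\not\equiv0$ be a bounded complete solution of \eqref{ts}. Its trace $y$ takes both signs on every interval $(-\infty,t_0]$, and it is not bounded away from zero on any interval $[t_0,\infty)$.
\end{lem}
\begin{proof}
The second claim follows from \eqref{mean}. Suppose that $y\geq0$ on $(-\infty,t_0]$. By \eqref{mean}, $g(y)$ is integrable there, so $y(t)\to0$ as $t\to-\infty$ by uniform continuity. The orbits in the $\alpha$-limit set then have zero trace, and \eqref{series} gives $w(t)\to0$. Since $w_x(t,0)\geq0$, the maximum principle yields $w(t)\leq\|w(s)\|_\infty$ for $s<t\leq t_0$. Letting $s\to-\infty$ we find $y=0$ on $(-\infty,t_0]$, a contradiction. The case $y\leq0$ is symmetric.
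\end{proof}

\begin{deff}
A bounded complete solution $w\not\equiv0$ is \emph{planar} if $w_t$ and all nontrivial differences $w(\cdot+\tau)-w$ have constant level.
\end{deff}

By Lemma \ref{level}(b), the trace of a planar solution has only nondegenerate critical points. Moreover, $(y,y')(t)=(y,y')(t+\tau)$ for one $t$ implies $w(\cdot+\tau)\equiv w$. Nonconstant periodic solutions are planar.

\begin{prop}\label{planar}
Let $w$ be planar and let $y$ attain its supremum. Then $w$ is periodic. If $T$ is its minimal period, then $y$ has exactly two critical points in $[0,T)$, and $w(t+T/2)=-w(t)$.
\end{prop}
\begin{proof}
Call a maximal interval of monotonicity of $y$ a \emph{swing}. On each swing we view the speed $|y'|$ as a function of $y$. Suppose that $w$ is not periodic with two critical points per period.

Let $t_1<t_2<t_3$ be consecutive critical points with values $y_1,y_2,y_3$, and let $S$ be the swing starting at $t_3$. The swings $S$ and $[t_1,t_2]$ never have equal speed at the same value of $y$, since $t_3-t_1$ would then be a period. In particular $y_1\neq y_3$. Two rules follow, and both also hold with time reversed.

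(I) \emph{If $y_3$ lies between $y_1$ and $y_2$, then $y$ stays between $y_2$ and $y_3$ for $t\geq t_3$.} Indeed, $S$ starts slower than $[t_1,t_2]$ and remains slower, so it cannot reach $y_2$. If $S$ ends, we repeat the argument with the next triple.

(II) \emph{If $y_1$ lies between $y_2$ and $y_3$, then either $S$ passes beyond $y_2$, or $y$ stays between $y_1$ and $y_3$ for $t\geq t_3$.} Indeed, if $S$ reaches $y_1$, it is faster than $[t_1,t_2]$ there and remains faster. It then arrives at $y_2$ in finite time with positive speed. Otherwise either $S$ never ends, or (I) applies to the next triple.

Now relabel the critical points so that the supremum is attained at $t_0$. By Lemma \ref{osc} there are preceding critical points $t_{-2}<t_{-1}<t_0$, and $y_{-1}<y_{-2}<y_0$. The reversed rule (I) and Lemma \ref{osc} give $y_{-1}<0<y_{-2}$. By (II) and Lemma \ref{osc}, the swing starting at $t_0$ passes below $y_{-1}$ and ends at a critical point $t_1$. Apply (II) to $t_{-1},t_0,t_1$. Either $y$ exceeds $y_0$, or $y\leq y_{-1}<0$ on $[t_1,\infty)$. Both are impossible. So $w$ is periodic with two critical points per period.

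The function $-w$ is also a periodic solution. The ranges of $y$ and $-y$ contain $0$ and have equal length. By the intermediate value theorem, their increasing swings have equal speed at some common value. So, for some $\tau$, the trace of $w(\cdot+\tau)+w$ has a double zero. Remark \ref{rems}(a) and Lemma \ref{level}(b) give $w(\cdot+\tau)=-w$, whence $\tau\equiv T/2$ modulo $T$.
\end{proof}

\section{Frequency Analysis of Periodic Solutions}
Let $p$ be a nonconstant periodic solution of minimal period $2\pi/\omega$. We consider its trace $y$ as a function of $\theta=\omega t$ and set $f=g(y)$ and $b=g'(y)$. Let $X$ be the space of real continuous functions with $\phi(\theta+\pi)=-\phi(\theta)$. By Proposition \ref{planar}, $y$ and $f$ belong to $X$.

From now on, subscripts on functions of $\theta$ denote Fourier coefficients, so that $\phi=\sum\phi_ne^{in\theta}$. In this section all sums over $n$ run over odd integers. The $n$-th Fourier coefficient of $p$ is $y_n\varphi_{in\omega}$, so the boundary condition at $x=0$ reads
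\begin{equation}\label{hb}
 P(in\omega)\,y_n=-f_n.
\end{equation}
Put $Q(s):=sP'(s)/P(s)$. Define an operator $L$ on the smooth functions in $X$, and a function $Z\in X$, by
$$
 (LW)_n:=P(in\omega)W_n+(bW)_n,\qquad Z_n:=in\omega P'(in\omega)\,y_n=-Q(in\omega)f_n.
$$
This section is devoted to the following result.

\begin{prop}\label{nondeg}
The kernel of $L$ is spanned by $y'$, and $Z$ is not in the range of $L$.
\end{prop}

We prepare the proof by three lemmas. For the first two, choose the phase so that $y>0$ on $(0,\pi)$, and set
$$
 m:=\max y,\qquad C:=2m\Big/\int_0^\pi y\sin\theta\,d\theta.
$$
By concavity $f\geq g(m)y/m$ on $(0,\pi)$, so $|f_1|\geq2g(m)/(\pi C)$. Both $f$ and $h:=g(y)-g'(y)y$ are odd increasing functions of $y$ bounded by $g(m)$. Their variation over a period is therefore at most $4g(m)$, and
\begin{equation}\label{fn}
 |f_n|,\ |h_n|\leq\frac{2g(m)}{\pi n}\leq\frac Cn|f_1|,\qquad n\geq1.
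\end{equation}

\begin{lem}\label{C2}
It holds that $C\leq2$.
\end{lem}
\begin{proof}
By Rolle's theorem applied to $e^{\theta/c}\phi$, a periodic function $\phi$ has at most as many sign changes per period as $\phi+c\phi'$. By \eqref{P} and \eqref{hb}, $-\pi\omega y''$ is the uniform limit of $\prod_{j=1}^J(1+\omega j^{-2}\partial_\theta)^{-1}f'$ as $J\to\infty$. Thus $y''$, like $f'$, has two sign changes per period.

It follows that $y$ is concave on an interval of length $\pi$ around its maximum point $q\in(0,\pi)$. The reflection $\theta\mapsto\pi-\theta$ does not change $C$, so we may assume that this interval is $[a-\pi,a]$ with $q<a\leq\pi$. Concavity gives $y\geq m\theta/q$ on $[0,q]$ and $y\leq m\theta/q$ on $[a-\pi,0]$. The latter means that $y\geq m(\pi-\theta)/q$ on $[a,\pi]$. With $q':=\max(q,\pi-q)$, concavity on $[q,a]$ now gives $y\geq m(\pi-\theta)/q'$ on $[q,\pi]$. Hence
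$$
 \frac2C\geq\frac{\sin q-q\cos q}q+\frac{\sin q+(\pi-q)\cos q}{q'}.
$$
For $q\leq\frac\pi2$ the right-hand side is $\pi\sin q/(q(\pi-q))\geq1$. For $q=\frac\pi2+t$ we must show that
$$
 \psi(t):=\cos t+t\sin t-\tfrac t2-\tfrac\pi4\geq0\quad\text{on }[0,\tfrac\pi2].
$$
On $[0,1]$ we have $\psi\geq1+\frac38t^2-\frac t2-\frac\pi4\geq\frac56-\frac\pi4>0$. On $[1,\frac\pi2]$ the function $\psi$ is concave, and $\psi(\frac\pi2)=0$.
\end{proof}

The damping of the $n$-th harmonic is measured by $\rho_n:=|P(i\omega)|/|P(in\omega)|$. By \eqref{hb} and \eqref{fn},
\begin{equation}\label{yn}
 n|y_n|\leq C\rho_n|y_1|.
\end{equation}
By \eqref{P}, $\rho_n$ decreases in $n$ and in $\omega$. With $r=\pi\sqrt{\omega/2}$ and $c=(\sinh^2r+\sin^2r)^{1/2}$ we have
$$
 \rho_n\leq\frac c{\sqrt n\,\sinh(r\sqrt n)},\qquad\sum_{n\geq11}\rho_n\leq\frac cr\log\coth\frac{3r}2,
$$
where the sum was compared with half the integral over $(9,\infty)$. Evaluating at $r=2$ and at $r=\pi/\sqrt2$ gives the following upper bounds.
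$$
\begin{array}{c|ccccc}
 &\rho_3&\rho_5&\rho_7&\rho_9&\sum_{n\geq11}\rho_n\\\hline
 \omega\geq8/\pi^2&0.1353&0.0383&0.0143&0.0062&0.0093\\
 \omega\geq1&0.1140&0.0289&0.0098&0.0040&0.0054
\end{array}
$$
Set $S_\alpha:=\sum_{n\geq3}\rho_nn^{-\alpha}$. Then $S_1\leq0.057$ for $\omega\geq8/\pi^2$, and
\begin{equation}\label{S}
 S_0\leq0.163,\qquad S_{1/2}\leq0.086,\qquad S_1\leq0.047\qquad\text{for }\omega\geq1.
\end{equation}

\begin{lem}\label{omega}
It holds that $\omega>1$ and $C\leq1.37$.
\end{lem}
\begin{proof}
For $\nu>0$ and $r=\pi\sqrt{\nu/2}$ let
$$
 \kappa(\nu):=\Re\frac{\pi i\nu}{P(i\nu)}=r\,\frac{\sinh r\cos r+\cosh r\sin r}{\sinh^2r+\sin^2r}.
$$
This is positive for $r\leq\frac{3\pi}4$, and by \eqref{P} it decreases in that range. Evaluation gives $\kappa(8/\pi^2)>0.273$ and $\kappa(1)>0.098$. For $r\geq\frac{3\pi}4$,
$$
 -\kappa\leq\frac{2\sqrt2\,re^{-r}\bigl[\max(\sin(r-\frac{3\pi}4),0)+e^{-2r}\bigr]}{(1-e^{-2r})^2}\leq\frac{0.279+0.0057}{0.982}<0.29.
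$$
Here we used $r\leq\frac{10}3e^{0.3r-1}$ and $e^{-0.7s}\sin s\leq0.4184$ for $s\geq0$, the maximum being attained at $s=\arctan\frac{10}7$. Finally, $|\kappa|\leq\sqrt2\,r/\sinh r$. This is less than $0.145$ for $r\geq2\sqrt5$ and less than $0.076$ for $r\geq2\sqrt7$.

The identity $\int_0^{2\pi}fy'=0$ reads $\sum_{n\geq1}\kappa(n\omega)|f_n|^2=0$. By \eqref{fn},
\begin{equation}\label{kappa}
 \kappa(\omega)\leq C^2\sum_{n\geq3}n^{-2}\max\bigl(-\kappa(n\omega),0\bigr).
\end{equation}
Lemma \ref{C2} gives $\kappa(\omega)\leq1.16\,(\frac{\pi^2}8-1)<0.272$, so $\omega>8/\pi^2$.

Let $A\sin(\theta-\theta_0)$ be the first harmonic of $y$, with $A>0$. By \eqref{yn} it differs from $y$ by at most $\varepsilon A$, where $\varepsilon:=CS_1$. Thus $m\leq(1+\varepsilon)A$, and $y(0)=0$ gives $|\sin\theta_0|\leq\varepsilon$. Since $\int_0^\pi y\sin\theta\,d\theta=\frac\pi2A\cos\theta_0$, we get
\begin{equation}\label{boot}
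 C\leq\frac4\pi\sqrt{\frac{1+\varepsilon}{1-\varepsilon}}.
\end{equation}
From $\varepsilon\leq0.114$ we obtain $C\leq1.43$. Now \eqref{kappa} yields
$$
 \kappa(\omega)\leq1.43^2\Bigl[\frac{0.29}9+\frac{0.145}{25}+0.076\Bigl(\frac{\pi^2}8-1-\frac19-\frac1{25}\Bigr)\Bigr]<0.091,
$$
so $\omega>1$. Then $\varepsilon\leq1.43\cdot0.047$, and \eqref{boot} gives $C\leq1.37$.
\end{proof}

The formal adjoint $L^*$ is obtained by replacing $P(in\omega)$ with $P(-in\omega)$. In the next lemma $\sigma$ measures the strength of the nonlinearity along $y$. It occurs in both estimates and will cancel, which makes the argument uniform for small amplitudes.

\begin{lem}\label{sigma}
There is $\sigma\in(0,1.38]$ such that $|h_1|\geq0.675\,\sigma|f_1|$ and
$$
 |W_n|\leq1.3\,\sigma\rho_n|W_1|\qquad\text{for }n\geq3\text{ and }W\in\ker L\cup\ker L^*.
$$
\end{lem}
\begin{proof}
Shift the phase so that the first harmonic of $y$ is $A\sin\theta$. By \eqref{yn} and \eqref{S},
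$$
 \delta:=\sum_{n\geq3}n|y_n|/|y_1|\leq0.224.
$$
For $0<s<m$ the set $\{|y|<s\}$ has the form $(c-\alpha,c+\alpha)+\pi\mathbb Z$, where $0<\alpha<\frac\pi2$ and $y(c+\alpha)+y(c-\alpha)=0$. Expand this equation in harmonics. Since $|\cos n\alpha|\leq n\cos\alpha$ for odd $n\geq1$, we find $|\sin c|\leq\delta$. For $j\neq0$, the indicator function of the set has the $2j$-th Fourier coefficient $e^{-2ijc}\sin(2j\alpha)/(j\pi)$. Write
$$
 b=g'(m)+\int_0^m\mathbf 1_{\{|y|<s\}}\,|g''(s)|\,ds,\qquad b_*:=\int_0^m\frac{\sin2\alpha(s)}\pi\,|g''(s)|\,ds>0.
$$
It follows that
$$
 |b_{2j}|\leq b_*\leq b_0\quad(j\neq0),\qquad\Re b_2\geq(1-2\delta^2)\,b_*.
$$
Let $d:=|P(i\omega)|$. The first harmonic of the equation $Ly'=0$ gives
$$
 d\geq b_0+\Re b_2-2\delta b_*\geq b_0+0.45\,b_*.
$$
Hence $\sigma:=2b_*/d\leq1.38$ and $0\leq(b_0-b_*)/d\leq1-0.725\,\sigma$.

From $f'=by'$ and $h=f-by$ we get $h_1=\sum_n(n-1)b_{1-n}y_n$. Therefore
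$$
 |h_1|\geq2|y_1|\bigl(|b_2|-\delta b_*\bigr)\geq(1-2\delta^2-\delta)\,\sigma d|y_1|\geq0.675\,\sigma|f_1|.
$$
Finally let $W$ lie in one of the kernels. For $n\geq3$,
$$
 \frac{d\,|W_n|}{\rho_n}=|(bW)_n|\leq(b_0-b_*)|W_n|+b_*\sum_{j\in\mathbb Z}|W_j|.
$$
So $K:=\sup_{n\geq3}|W_n|/\rho_n$ is finite and satisfies
$$
 K\leq0.114\,(1-0.725\,\sigma)K+\sigma\bigl(|W_1|+0.163\,K\bigr).
$$
Since $\sigma\leq1.38$, this gives $0.775\,K\leq\sigma|W_1|$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{nondeg}}]
Let $G_\omega$ be the smoothing operator on $X$ with multiplier $1/P(in\omega)$. Then $G_\omega L=I+G_\omega b$, so the Fredholm alternative applies to $L$ and $L^*$. It suffices to show that no nonzero $\psi\in\ker L^*$ is orthogonal to $Z$ in $L^2(0,2\pi)$, since this also forces $\dim\ker L^*\leq1$. Suppose that $\psi$ is such a function. By Lemma \ref{sigma}, $\psi_1\neq0$.

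For $\phi,\chi\in X$ with $\phi_1\chi_1\neq0$, let $\vartheta(\phi,\chi)\in[0^\circ,90^\circ]$ be the angle between the lines $\R\phi_1$ and $i\R\chi_1$. If $\phi\perp\chi$, Parseval's identity gives
$$
 \sin\vartheta(\phi,\chi)\leq\sum_{n\geq3}\frac{|\phi_n||\chi_n|}{|\phi_1||\chi_1|}.
$$
We use four orthogonality relations. We assumed $Z\perp\psi$. We have $\psi\perp h$ because $Ly=-h$. Finally $h\perp y'$ and $y'\perp f$, because $h$ and $f$ are functions of $y$.

For $\nu\geq1$ put $\zeta=\pi\sqrt{i\nu}=(1+i)r$. Then $r\geq\pi/\sqrt2$ and
$$
 2Q(i\nu)=1+\zeta\coth\zeta=(1+\zeta)(1+E),\qquad|E|\leq\frac2{e^{2r}-1}<0.024.
$$
Since $34.5^\circ<\arg(1+\zeta)<45^\circ$ and $\arcsin0.024<1.4^\circ$, we obtain
\begin{equation}\label{Q}
 33^\circ<\arg Q(i\omega)<47^\circ,\qquad|Q(in\omega)|\leq1.05\sqrt n\,|Q(i\omega)|.
\end{equation}
Now \eqref{fn}--\eqref{S} and Lemmas \ref{omega} and \ref{sigma} give
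\begin{align*}
 \sin\vartheta(Z,\psi)&\leq1.05\cdot1.37\cdot1.3\cdot1.38\,S_{1/2}<0.222<\sin12.9^\circ,\\
 \sin\vartheta(\psi,h),\ \sin\vartheta(h,y')&\leq1.3\cdot1.37\,S_1/0.675<0.125<\sin7.2^\circ,\\
 \sin\vartheta(y',f)&\leq1.37^2\,S_1<0.089<\sin5.2^\circ.
\end{align*}
By the triangle inequality, the lines $\R Z_1$ and $\R f_1$ enclose an angle of less than $32.5^\circ$. Since $Z_1=-Q(i\omega)f_1$, this contradicts \eqref{Q}.
\end{proof}

\section{Number and Stability of the Periodic Orbits}

\begin{prop}\label{count}
The nonconstant periodic orbits of \eqref{ts} form disjoint continuous branches $\Gamma_k=\Gamma_k(\beta)$, $\beta\in(\beta_k,\infty)$, one for each $k\geq0$. The branch $\Gamma_k$ bifurcates from $0$ at $\beta_k$ with frequency $\omega_k$.
\end{prop}
\begin{proof}
By \eqref{hb} and \eqref{yn}, periodic orbits correspond to the solutions $(y,\omega)\in X\times(0,\infty)$ of
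\begin{equation}\label{F}
 y+G_\omega g(y)=0
\end{equation}
whose first harmonic is $A\sin\theta$ with $A>0$. The derivative of \eqref{F} with respect to $(y,\omega)$ is $(W,\nu)\mapsto G_\omega(LW+\nu Z/\omega)$. By Proposition \ref{nondeg} it is invertible under the phase condition $\Re W_1=0$. So every periodic orbit has a locally unique continuation in $\beta$.

Parseval's identity and $|g(y)|\leq\beta|y|$ give $|P(i)|<|P(i\omega)|\leq\beta$. Hence there are no periodic orbits for small $\beta$. Moreover, a sequence of solutions with convergent gains has a subsequence along which $(y,\omega)$ converges. By \eqref{yn}, either the limit is again such a solution or $A\to0$. In the latter case $(P(in\omega)+\beta)y_n=O(A^3)$ uniformly in $n$. This implies $(\omega,\beta)\to(\omega_k,\beta_k)$ for some $k$, and $y/A\to\sin\theta$.

Near such a limit write $y=A(\sin\theta+\phi)$ with $\phi_{\pm1}=0$, and divide \eqref{F} by $A$. The resulting equation is smooth in $a=A^2$. At $a=0$ its derivative with respect to $(\phi,\omega,\beta)$ is invertible, because $|P(in\omega_k)|>\beta_k$ for $n\geq3$ and because $iP'(i\omega_k)=-\beta_kQ(i\omega_k)/\omega_k$ is not real. So its solutions form a single curve parametrized by $a$. The first harmonic reads
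$$
 P(i\omega)=-\beta+\tfrac14\beta^3a+O(a^2),
$$
whence $\omega'(0)=0$ and $\beta'(0)=\beta_k^3/4>0$. Thus, for $\beta$ near $\beta_k$, there is exactly one small orbit if $\beta>\beta_k$ and none if $\beta\leq\beta_k$.

Consequently every orbit continues uniquely to all larger gains. It also continues to smaller gains until it ends, along this curve, at some $\beta_k$.
\end{proof}

\begin{prop}\label{hyp}
Let $p$ be a solution on $\Gamma_k$.
\begin{itemize}
\item[(a)] $\Gamma_k$ is hyperbolic, with exactly $2k$ multipliers outside the unit circle, counted with multiplicity.
\item[(b)] For the variational equation along $p$, every modulus $R>1$ has $\ell_R<k$.
\item[(c)] If $\tilde p\not\equiv p$ is zero or a solution on $\Gamma_j$ with $j\geq k$, then $p-\tilde p$ has constant level $k$.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $T=2\pi/\omega$ be the minimal period. The coefficient $b=g'(y)$ has period $T/2$. Let $H$ be the corresponding period map, so that $H^2$ is the monodromy operator and $Hp_t(0)=-p_t(0)$.

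We have $\dim F_1\leq2$. If equality held, there would be a second real eigensolution, with eigenvalue $\mu=\pm1$. By Remark \ref{rems}(c) the Wronskian of the two traces never vanishes. It is multiplied by $-\mu$ after time $T/2$, so $\mu=-1$. Both traces would then lie in $\ker L$, contrary to Proposition \ref{nondeg}. Hence $F_1=\R p_t$.

A generalized eigenvector for $-1$ would give a solution $tp_t+q$ with $q(t+T/2)=-q(t)$. Then $q_t-q_{xx}=-p_t$, and $q$ satisfies the boundary conditions in \eqref{lin}. Let $W\in X$ be its trace. With $s=in\omega$, the $n$-th Fourier coefficient of $q$ is $W_n\varphi_s+sy_n\partial_s\varphi_s$. The condition at $x=0$ becomes $LW=-Z$, which is impossible. So $\Gamma_k$ is hyperbolic, and the number of unstable multipliers is constant along the branch.

As $\beta\searrow\beta_k$, the monodromy operator converges in norm to that of the constant coefficient $\beta_k$. By Lemma \ref{zero}(a) the limit has $2k$ multipliers outside the unit circle, the double multiplier $1$, and no others on the circle. The critical eigenvalues are simple and nonresonant, they cross from left to right, and $\beta'(0)>0$. Under these conditions the exchange of stability in Hopf's theorem \cite{CR77} states that the nontrivial multiplier near $1$ moves into the unit disc. This proves (a).

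(b) If the period maps converge in norm and eigenvalues converge to a nonzero limit, then normalized eigenvectors converge along a subsequence, by compactness. By Lemma \ref{level}(c) the corresponding levels eventually agree with the level of the limit. In view of (a), the set $\{\ell_R\,|\,R>1\}$ is therefore constant along the branch. Letting $\beta\searrow\beta_k$ and using Lemma \ref{zero}(a), we see that it is contained in $\{0,\dots,k-1\}$.

(c) We use Remarks \ref{rems}(a) and (b). As $\beta\searrow\beta_k$, the function $p/A$ tends to a real solution belonging to $i\omega_k$, so $p$ has level $k$. The differences $p-p(\cdot+\tau)$, $0<\tau<T$, form a connected family that contains $2p$. For $j>k$, let $\beta\searrow\beta_j$. This deforms $p-\tilde p$ through nontrivial differences into a solution on $\Gamma_k(\beta_j)$.
\end{proof}

\section{The Global Attractor and Convergence Results}
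We can now state the main result.

\begin{thm}\label{main}
Let $\beta>0$ and $N=\#\{k\geq0\,|\,\beta_k<\beta\}$.
\begin{itemize}
\item[(i)] $\mathcal A_\beta=\{0\}$ if and only if $\beta\leq\beta_0$.
\item[(ii)] Problem \eqref{ts} has exactly $N$ nonconstant periodic orbits $\Gamma_0,\dots,\Gamma_{N-1}$. The orbit $\Gamma_k$ is hyperbolic with $2k$ unstable multipliers.
\item[(iii)] Every solution converges in $\Hs^1$, either to $0$ or, exponentially fast, to a periodic solution.
\item[(iv)] Put $\Gamma_N:=\{0\}$. Then $\mathcal A_\beta$ consists of $\Gamma_0,\dots,\Gamma_N$ and of heteroclinic orbits between them. There is a heteroclinic orbit from $\Gamma_k$ to $\Gamma_j$ if and only if $j<k$.
\item[(v)] If $\beta>\beta_0$, then $\Gamma_0$ is asymptotically stable and its basin is open and dense in $\Hs^1$. More precisely, if $u_0<\tilde u_0$ on $[0,\pi]$, then at least one of $u_0$ and $\tilde u_0$ belongs to the basin.
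\end{itemize}
\end{thm}
\begin{proof}
Part (ii) is contained in Propositions \ref{count} and \ref{hyp}, and (i) follows from (ii) and (iv). We prove the rest in five steps.

\emph{Step 1: leaving a periodic orbit lowers the level.} Let $p$ be a solution on $\Gamma_k$, $k<N$, with minimal period $T$. Let $w\not\equiv p$ be a complete solution with $w-p\to0$ exponentially as $t\to-\infty$. Then $w$ is not periodic. By Lemma \ref{asym} and Proposition \ref{hyp}(b), $w(\cdot+T)-w$ has level less than $k$ at all times. By Lemma \ref{level}(c) and (a),
\begin{equation}\label{drop}
 \ell\bigl(w(t+\tau)-w(t)\bigr)<k\qquad\text{for all $\tau$ near $T$ and all large $t$}.
\end{equation}

\emph{Step 2: limit sets.} Let $\Omega\neq\{0\}$ be the $\omega$-limit set of a solution $u$, or the $\alpha$-limit set of a bounded complete solution $u$. Every complete solution $w$ in $\Omega$ is a limit of translates of $u$. By Remark \ref{rems}(a), each such $w\not\equiv0$ is planar. Moreover, for fixed $\tau$, all nontrivial differences $w(\cdot+\tau)-w$ with $w$ in $\Omega$ have the same level.

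Choose $w$ so that $w(0,\pi)=\max_{\varphi\in\Omega}\varphi(\pi)$. This value is positive by Lemma \ref{osc}, and Proposition \ref{planar} shows that $w$ is periodic. Thus $\Omega\supset\Gamma_k$ for some $k<N$.

Suppose that $\Omega\neq\Gamma_k$. Take a small closed neighborhood $U$ of $\Gamma_k$ which does not contain $\Omega$. The solution $u$ repeatedly comes arbitrarily close to $\Gamma_k$ and then leaves $U$, and the durations of these passages tend to infinity. Translating $u$ to the exit times, we obtain in the limit a solution $w$ in $\Omega$ with $w(0)\in\partial U$ and $w(t)\in U$ for $t\leq0$. By (H1), $w$ satisfies \eqref{drop}. But for $\tau\neq T$ near $T$, the level of $w(\cdot+\tau)-w$ equals that of $p(\cdot+\tau)-p$, which is $k$ by Proposition \ref{hyp}(c). Hence $\Omega=\Gamma_k$. Together with (H1) this proves (iii).

\emph{Step 3: the direction of connections.} Let $w\not\equiv0$ be a bounded complete solution which is not periodic. By Step 2 it leads from some $\Gamma_k$ to some $\Gamma_j$, where $j,k\leq N$.

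If $k<N$, then \eqref{drop} holds. This excludes $j=N$ by Lemma \ref{zero}(b). Choose $\tau$ in \eqref{drop} which is not a period of $\Gamma_j$. Remark \ref{rems}(a) and Proposition \ref{hyp}(c) then give $j<k$.

If $j=k=N$, then Lemma \ref{zero}(b) shows that $w_t$ and all differences $w(\cdot+\tau)-w$, $\tau\neq0$, have constant level $N$. So $w$ is planar. Its trace tends to $0$ at both ends and takes positive values, hence it attains its supremum. This contradicts Proposition \ref{planar}. Thus $j<k$ in all cases.

\emph{Step 4: existence of connections.} Let $j<k\leq N$ and let $p$ be a solution on $\Gamma_k$. The space $E$ in (H2) has dimension $2k$, by Proposition \ref{hyp}(a) or Lemma \ref{zero}(a). For $\xi$ in its unit sphere and small $\varepsilon>0$ set $v=(w_{\varepsilon\xi}-p)/\varepsilon$. For $\varepsilon=0$ let $v$ be the solution of the variational equation with $v(0)=\xi$. These nontrivial solutions of \eqref{lin} depend continuously on $(\varepsilon,\xi)$. Their levels are less than $k$, by Lemma \ref{asym} and Proposition \ref{hyp}(b), or by Lemma \ref{zero}(b).

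For $0\leq i<k$ let $I_i$ be the interval of times $t>0$ at which $v$ has level $i$. Set
$$
 m_i:=\int_{I_i}e^{-t}\,dt,\qquad t_i:=\frac1{m_i}\int_{I_i}te^{-t}\,dt,\qquad\Psi_i:=m_i\,\frac{(\eta,\eta')(t_i)}{|(\eta,\eta')(t_i)|}\in\R^2,
$$
with $\Psi_i:=0$ if $m_i=0$. If $m_i>0$, then $t_i$ is interior to $I_i$, so $\Psi_i$ is well defined by Lemma \ref{level}(b). It is continuous in $(\varepsilon,\xi)$ by Lemma \ref{level}(c) and dominated convergence.

Thus $\Psi=(\Psi_0,\dots,\Psi_{k-1})$ is a homotopy of maps from the unit sphere of $E$ to the $(2k-1)$-sphere $\{\sum_i|\Psi_i|=1\}$. For $\varepsilon=0$ the map is odd, so it has odd degree by Borsuk's theorem. It is therefore onto for $\varepsilon>0$ as well.

Choose $\xi$ with $m_j=1$. Then $w_{\varepsilon\xi}-p$ has level $j$ for all $t>0$. By Step 3, $w_{\varepsilon\xi}$ converges to some $\Gamma_i$ with $i<k$. Remark \ref{rems}(a) and Proposition \ref{hyp}(c) give $i=j$. This completes the proof of (iv).

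\emph{Step 5: the basin of $\Gamma_0$.} Let $\beta>\beta_0$. By (ii) and (H1), $\Gamma_0$ is asymptotically stable, so its basin is open. Let $u_0<\tilde u_0$, and let $u$ and $\tilde u$ be the corresponding solutions. For small $\tau\geq0$ the difference $\tilde u(\cdot+\tau)-u$ is initially positive, so it has level $0$ for all $t>0$.

By (iii), $u$ and $\tilde u$ approach periodic or zero solutions $p$ and $\tilde p$. These are not both zero, by Lemma \ref{zero}(b) and $N\geq1$. Hence $\tilde p(\cdot+\tau)-p\not\equiv0$ for some small $\tau$, and this difference has level $0$. By Proposition \ref{hyp}(c), one of $p$ and $\tilde p$ lies on $\Gamma_0$.

In particular, each line $\{u_0+c\,|\,c\in\R\}$ contains at most one point outside the basin. The basin is therefore dense.
\end{proof}

\begin{rems}
{\bf (a)} Part (i) proves the two conjectures in the final remarks of \cite{GM19}. It shows that $(0,\beta_0]$ is the exact range of positive gains for which the equilibrium is globally asymptotically stable.\\[0.1cm]
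{\bf (b)} Comparison with the zero solution in (v) shows that, for every $\beta>\beta_0$, each strictly positive or strictly negative initial temperature leads to the oscillation $\Gamma_0$.\\[0.1cm]
{\bf (c)} The proof applies to $g(s)=\gamma(\beta s)$ whenever $\gamma$ is odd, bounded, analytic, and concave on $(0,\infty)$, with $\gamma'>0$, $\gamma'(0)=1$ and $\gamma'''(0)<0$. The only change is the positive constant $\beta'(0)$ in the proof of Proposition \ref{count}. The method does not cover the nonmonotone sector nonlinearities admitted in \cite{GM19}.
\end{rems}

\end{document}
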